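\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}

\title{A Lewy Theorem for $p$-Harmonic Functions with Critical Points in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be $p$-harmonic in a domain of $\R^n$, $n\ge3$, $1<p<\infty$, and let $Du$ be a local homeomorphism. Critical points are allowed. If the Hessian has index $1$ or $n-1$, which is automatic for $n=3$, we prove that its singular values are locally bounded below by $c|Du|^{1-\alpha}$, where $\alpha=\alpha(n,p)>0$. Thus $Du$ is a local diffeomorphism off the critical set and is locally bi-H\"older everywhere. For every other possible index, the Hessian can degenerate at a non-critical point. For every $p\ne2$, bi-H\"older cannot be replaced by bi-Lipschitz. We also extend the Gleason--Wolff theorem to all smooth elliptic equations $a^{ij}(Du)u_{ij}=0$.
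\end{abstract}

\noindent\textbf{Keywords:} $p$-Laplace equation; Lewy theorem; Gleason--Wolff theorem; critical point.

\section{Introduction}

A smooth homeomorphism may have a singular differential. Theorems of Lewy type say that an elliptic equation can prevent this. For gradient maps the model result is due to Lewy \cite{Lewy}: a harmonic function of three variables with locally injective gradient has an invertible Hessian. Gleason and Wolff \cite{GW} found the form of this result that survives for all $n\ge3$. If the Hessian of a harmonic function has at most one negative eigenvalue at each point, then its determinant vanishes either everywhere or nowhere.

We are concerned with weak solutions $u\in W^{1,p}_{\rm loc}(\Omega)$ of
\begin{equation}\label{eq:p}
 \diver(|Du|^{p-2}Du)=0,\qquad 1<p<\infty,
\end{equation}
in a domain $\Omega\subset\R^n$. They have locally H\"older continuous gradient \cite{Tolksdorf}, and they are real analytic in $\Omega^*=\{Du\neq0\}$. In $\Omega^*$ the equation has the form
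\begin{equation}\label{eq:a}
 a^{ij}(Du)u_{ij}=0,
\end{equation}
with $a(q)=I+(p-2)\,q\otimes q/|q|^2$. Li, Liu and Ma \cite{LLM} proved Lewy's theorem for \eqref{eq:p} when $n=3$ and $|Du|>0$. Liu and Shi \cite{LS} extended this to \eqref{eq:a} with any smooth positive definite $a$, again for $n=3$. In higher dimensions they obtained non-degeneracy when the level sets are strictly convex. Neither paper covers a critical point of a $p$-harmonic function with $p\ne 2$, where $a$ is discontinuous. Isolated critical points do occur in every dimension, as Kauranen and Siltakoski \cite{KS} showed.

Here we remove the assumption $|Du|>0$ and determine for which signatures the theorem holds when $n\ge4$. If $Du$ is a local homeomorphism, then the number of negative eigenvalues of $D^2u$ is the same at all points of $\Omega^*$ where $\det D^2u\ne0$ (Lemma~\ref{lem:index}). We call it the \emph{index} of $u$. By ellipticity it lies between $1$ and $n-1$.

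\begin{theorem}\label{thm:main}
Let $n\ge3$, let $u$ be a weak solution of \eqref{eq:p} in $\Omega$, and suppose that $Du$ is a local homeomorphism. If $n\ge4$, suppose that the index of $u$ is $1$ or $n-1$. Then $\det D^2u\neq0$ in $\Omega^*$. Moreover, there is $\alpha=\alpha(n,p)\in(0,1)$ such that, for each compact $K\subset\Omega$ and some $c=c(u,K)>0$,
\begin{equation}\label{eq:main}
 |D^2u(x)\,\xi|\ge c\,|Du(x)|^{1-\alpha}|\xi|,\qquad x\in K\cap\Omega^*,\quad \xi\in\R^n.
\end{equation}
Every local inverse of $Du$ is locally of class $C^{\alpha}$. In particular, $|Du(x)|\ge c|x-x_0|^{1/\alpha}$ near each critical point $x_0$.
\end{theorem}

The first assertion is a special case of the following extension of the Gleason--Wolff theorem.

\begin{theorem}\label{thm:GW}
Let $n\ge3$ and let $u\in C^\infty(\Omega)$ solve \eqref{eq:a}, where $a$ is smooth, symmetric and positive definite on an open set containing $Du(\Omega)$. If $D^2u$ has at most one negative eigenvalue at each point, then $\det D^2u$ vanishes either everywhere or nowhere. Consequently, if $Du$ is a local homeomorphism and $u$ has index $1$ or $n-1$, then $Du$ is a local diffeomorphism.
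\end{theorem}

For $n=3$ this contains the local theorems of \cite{LLM,LS}. It also applies without injectivity: in that dimension the eigenvalue hypothesis holds for $u$ or $-u$ whenever $\det D^2u$ does not change sign.

Neither the condition on the index nor the H\"older form of the conclusion can be avoided.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$ and $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $2\le i\le n-2$, there is a $p$-harmonic function $u$ near $0$ such that $Du$ is a homeomorphism without zeros, $u$ has index $i$, and $\det D^2u(0)=0$.
\item[(b)] There is a $p$-harmonic function $u$ on $\R^n$, homogeneous of degree $k>1$, such that $Du$ is a homeomorphism of $\R^n$ and $u$ has index $n-1$. Here $k>2$ if $p<2$, and $k<2$ if $p>2$.
\item[(c)] If $p\ne2$, the gradient of a $p$-harmonic function is never a $C^1$ diffeomorphism near a critical point.
\end{enumerate}
\end{theorem}

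The function in (b) is the one constructed in \cite{KS}, where the sign of $k-2$ is found for $p$ close to $2$. We prove that its gradient is injective and find the sign for all $p$. For $p<2$ it is of class $C^2$ with $D^2u(0)=0$, and it forces $\alpha\le1/(k-1)<1$. For $p>2$ its gradient is not Lipschitz. Our exponent $\alpha$ comes from a compactness argument. We do not determine its best value, nor whether $\alpha=1$ is admissible for $p>2$. No novelty is claimed for $p=2$.

The proofs in \cite{LLM,LS} use a cancellation for $2\times2$ matrices, the harmonic theorem of \cite{GW} and the Gordan--Noether theorem. We instead show that the second eigenvalue of $D^2u$ is a viscosity supersolution. The viscosity treatment of eigenvalues is borrowed from the theory of constant rank theorems \cite{BIS,OY}. At a critical point we combine a scale invariant form of this inequality with an auxiliary function of Pogorelov type (compare \cite[Chapter 17]{GT}) and a blow-up of the Legendre transform.

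Section~2 contains the preliminary lemmas. Sections~3 and~4 treat \eqref{eq:a} at points where $D^2u\ne0$ and $D^2u=0$, respectively. Section~5 deals with critical points, and Section~6 with the counterexamples. The three theorems are deduced in Section~7.

\section{Preliminaries}

We write $\xi\otimes\eta=\xi\eta^T$ and $|\xi|_a^2=a\xi\cdot\xi$. Matrices carry the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:index}
Let $u\in C^2(\Omega)$, with $\Omega$ connected, and let $Du$ be a local homeomorphism. Then $\{\det D^2u\ne0\}$ is dense, and the number of negative eigenvalues of $D^2u$ is constant on this set.
\end{lemma}

\begin{proof}
Density follows from the area formula, since $Du$ is open. For $z\in\Omega$ put
\[
 f_z(x)=u(z+x)-u(z)-Du(z)\cdot x.
\]
Locally in $z$, there is a fixed closed ball in which $0$ is the only critical point of $f_z$, and $z\mapsto f_z$ is continuous in the $C^1$ norm. Under these conditions the ranks of the critical groups $H_j(\{f_z\le0\},\{f_z\le0\}\setminus\{0\})$ are locally constant in $z$ \cite[Chapter 8]{MW}. At a non-degenerate critical point, the only non-trivial critical group is the one whose degree is the Morse index.
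\end{proof}

In Theorem~\ref{thm:main} the critical set is discrete. Hence $\Omega^*$ is connected, and the lemma applies there.

For a positive definite matrix $a$ and any $n\times n$ matrix $M$, set
\[
 \hat M=a^{1/2}Ma^{1/2},\qquad [M]^2=(\tr\hat M)^2+\sum_{i<j}(\hat M_{ij}-\hat M_{ji})^2 .
\]
Then $[\,\cdot\,]$ is a seminorm, and $[M]=|\tr(aM)|$ for symmetric $M$. Lagrange's identity gives $[\xi\otimes\eta]=|\xi|_a|\eta|_a$. The next lemma is a quantitative form of the concavity behind G\aa rding's cone $\Gamma_{n-1}$.

\begin{lemma}\label{lem:matrix}
Let $S$ be symmetric with exactly one negative eigenvalue, and suppose that $\varepsilon:=-\tr(aS)\ge0$. Let $S^+$ be its pseudoinverse, and let $-\mu$ be the negative eigenvalue of $\hat S$. For a matrix $M$ whose columns lie in the range of $S$, put
\[
 Q(M)=-\tr(aM^TS^+M).
\]
Then
\begin{align}
 Q(M)&\le 2\,[M]\,|\hat M|/\mu,\label{eq:Q1}\\
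 Q(M)&\le [M]^2/\varepsilon\qquad\text{if }\varepsilon>0.\label{eq:Q2}
\end{align}
\end{lemma}

\begin{proof}
Write $M=SY$ and $Y'=a^{-1/2}Ya^{1/2}$. Then $\hat M=\hat SY'$ and $Q(M)=-\tr(Y'^T\hat SY')$. So we may assume that $a=I$ and $S=\diag(-\mu,\mu_2,\dots,\mu_n)$ with $\mu_j\ge0$. The $j$th row of $M$ vanishes if $\mu_j=0$, and we read $0/0$ as $0$. Thus
\[
 Q(M)=\sum_k\frac{M_{1k}^2}{\mu}-\sum_{j\ge2}\sum_k\frac{M_{jk}^2}{\mu_j}.
\]
Let $\delta>0$. Since $\mu+\delta=(\varepsilon+\delta)+\sum_{j\ge2}\mu_j$, the Cauchy--Schwarz inequality gives
\[
 \frac{M_{11}^2}{\mu+\delta}\le\frac{(\tr M)^2}{\varepsilon+\delta}+\sum_{j\ge2}\frac{M_{jj}^2}{\mu_j},
 \qquad
 \frac{M_{1j}^2}{\mu+\delta}\le\frac{(M_{1j}-M_{j1})^2}{\varepsilon+\delta}+\frac{M_{j1}^2}{\mu_j}\quad(j\ge2).
\]
Adding these and using $1/\mu\le1/(\mu+\delta)+\delta/\mu^2$, we get
\[
 Q(M)\le\frac{[M]^2}{\varepsilon+\delta}+\frac{\delta|M|^2}{\mu^2}.
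\]
For \eqref{eq:Q1}, drop $\varepsilon$ and take the infimum over $\delta$. For \eqref{eq:Q2}, let $\delta\to0$.
\end{proof}

We also need the usual stratification of a singular set, as in \cite{CF}.

\begin{lemma}\label{lem:Z}
Let $u$ be a smooth, non-affine solution of \eqref{eq:a} in a domain $\Omega$, and let $Z=\{D^2u=0\}$. Then $\Omega\setminus Z$ is connected. If $Z\ne\emptyset$, then near one of its points $Z$ is contained in a smooth submanifold of codimension two.
\end{lemma}

\begin{proof}
The difference of $u$ and any affine function solves a linear elliptic equation with smooth coefficients. By strong unique continuation \cite{Aronszajn}, it cannot vanish to infinite order. Hence each $x\in Z$ has a least integer $d=d(x)\ge3$ with $D^du(x)\ne0$. Choose a multi-index $\gamma$ with $|\gamma|=d-2$ and $D^2\partial^\gamma u(x)\ne0$. Applying $\partial^\gamma$ to \eqref{eq:a} gives $\tr(aD^2\partial^\gamma u)(x)=0$, so this Hessian has rank at least two. The points $x'\in Z$ with $d(x')=d$ satisfy $D\partial^\gamma u(x')=0$. Near $x$ they therefore lie in a submanifold of codimension two.

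It follows that the closed set $Z$ has $\mathcal H^{n-1}(Z)=0$, so it does not disconnect $\Omega$. Finally, $d$ is upper semicontinuous, and so it is constant on $Z$ near a point where it is minimal.
\end{proof}

\section{The positive rank case}

In this section and the next, $u$ is a smooth, non-affine solution of \eqref{eq:a} whose Hessian $W=D^2u$ has at most one negative eigenvalue. Denote the eigenvalues by $\lambda_1\le\dots\le\lambda_n$, and set
\[
 \lambda=\lambda_2\ge0 .
\]
Outside $Z$ the equation forces $\lambda_1<0$. Thus $\det W\neq0$ exactly where $\lambda>0$. The linearized operator
\[
 \LL=a^{ij}\partial_{ij}+b^k\partial_k,\qquad b^k=a^{ij}_{q_k}(Du)\,u_{ij},
\]
satisfies $\LL u_k=0$ for every $k$.

Let $\varphi\in C^2$ touch $\lambda$ from below at a point $x_0\notin Z$. Fix a unit vector $e$ with $W(x_0)e=\lambda(x_0) e$, and put, at $x_0$,
\[
 S=W-\lambda I,\qquad T=D^2u_e,\qquad M=T-e\otimes D\varphi .
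\]
The matrix $S$ has exactly one negative eigenvalue, and $-\tr(aS)=\lambda\tr a$. Let $Q$ be the corresponding form from Lemma~\ref{lem:matrix}.

\begin{lemma}\label{lem:touch}
At $x_0$ the columns of $M$ lie in the range of $S$, we have $Te=D\varphi$, and
\begin{equation}\label{eq:touch}
 \LL\varphi\le\LL u_{ee}+2Q(M).
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\ker S$ and $F=E^\perp$. Near $x_0$ the matrix $S(x)=W(x)-\varphi(x)I$ has at most one negative eigenvalue. Its block $S_{FF}$ is invertible and already has one. Hence the Schur complement
\[
 P=S_{EE}-S_{EF}S_{FF}^{-1}S_{FE}
\]
is positive semidefinite near $x_0$. At $x_0$ both $P$ and $S_{FE}$ vanish, so $(\partial_kS)_{EE}=\partial_kP=0$. The $k$th column of $M$ is $(\partial_kS)e$, which therefore lies in $F$. In particular $M^Te=0$, that is, $D\varphi=Te=Du_{ee}$. Moreover,
\[
 0\le a^{kl}\partial_{kl}(Pe\cdot e)=a^{kl}\partial_{kl}(u_{ee}-\varphi)+2Q(M).
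\]
Adding $b\cdot D(u_{ee}-\varphi)=0$ gives \eqref{eq:touch}.
\end{proof}

Let $\dot a$ and $\ddot a$ be the first two derivatives of $q\mapsto a(q)$ in the direction $e$. Differentiating \eqref{eq:a} along $e$ and using $Du_e(x_0)=\lambda e$, we find at $x_0$
\begin{equation}\label{eq:diff}
 \tr(aT)=-\lambda\tr(\dot aW),\qquad
 \LL u_{ee}=-2\lambda\tr(\dot aT)-\lambda^2\tr(\ddot aW).
\end{equation}
Consequently, with $C$ locally bounded in $\Omega$ and independent of $\varphi$,
\begin{equation}\label{eq:rough}
 [M]\le|e|_a|D\varphi|_a+C\lambda,\qquad \LL\varphi\le2Q(M)+C\lambda .
\end{equation}

\begin{proposition}\label{prop:positive}
Either $\lambda\equiv0$ in $\Omega$, or $\lambda>0$ in $\Omega\setminus Z$.
\end{proposition}

\begin{proof}
Since $D\varphi=Te$, we have $|M|\le2|T|$. Since $\hat S\le\hat W$ and $\tr\hat W=0$, we have $\mu\ge c|W|$ locally. Thus \eqref{eq:Q1} and \eqref{eq:rough} give
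\[
 a^{ij}\varphi_{ij}\le C(\lambda+|D\varphi|)\quad\text{at }x_0,
\]
with $C$ locally bounded in $\Omega\setminus Z$. So $\lambda$ is a non-negative viscosity supersolution there. By the strong minimum principle \cite{BD}, its zero set is open in the connected set $\Omega\setminus Z$. It is also closed, and $\lambda=0$ on $Z$.
\end{proof}

\section{The rank zero case}

The constant in the preceding proof may blow up at $Z$. Near $Z$ we use \eqref{eq:Q2} instead. This is where $n\ge3$ is needed.

\begin{proposition}\label{prop:zero}
If $\lambda>0$ in $\Omega\setminus Z$, then $Z$ is empty.
\end{proposition}

\begin{proof}
Otherwise, by Lemma~\ref{lem:Z}, we may assume that $0\in Z$ and that near $0$ the set $Z$ lies in a submanifold $\Sigma$ of codimension two. A linear change of variables preserves the form of \eqref{eq:a} and the inertia of $W$. So we may also assume that $a(Du(0))=I$.

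Near $0$ the ratio $2|e|_a^2/\tr a$ is close to $2/n\le2/3$. By \eqref{eq:Q2} and \eqref{eq:rough}, any $\varphi$ touching $\lambda$ from below near $0$ and outside $Z$ satisfies
\[
 \LL\varphi\le\frac{2(|e|_a|D\varphi|_a+C\lambda)^2}{\lambda\tr a}+C\lambda
 \le\frac34\frac{|D\varphi|_a^2}{\lambda}+4C_0\lambda ,
\]
with a fixed $C_0>0$. Taking $\varphi=\psi^4$, we see that
\begin{equation}\label{eq:quarter}
 \LL\psi\le C_0\psi
\end{equation}
whenever $\psi$ touches $\lambda^{1/4}$ from below at such a point.

Write $\Sigma=\{g_1=g_2=0\}$ with $Dg_1(0),Dg_2(0)$ orthonormal, and let $\delta=(g_1^2+g_2^2)^{1/2}$. Off $\Sigma$ the chain rule gives
\[
 \LL\delta^{1/8}=\Bigl(\frac1{64}+O(|x|)\Bigr)\delta^{-15/8}.
\]
Hence $h=\delta^{1/8}-|x|^2$ satisfies $\LL h>C_0h$ in $B_r\setminus\Sigma$ for small $r$. The compact set $\partial B_r\cap\{h\ge0\}$ misses $\Sigma$, and $h\le0$ on $\Sigma$. So there is $c>0$ with $ch\le\lambda^{1/4}$ on $\partial B_r\cup\Sigma$.

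If $\lambda^{1/4}-ch$ had a negative minimum $-\tau$ on $\overline B_r$, then $ch-\tau$ would touch $\lambda^{1/4}$ from below in $B_r\setminus\Sigma$ and violate \eqref{eq:quarter}. Therefore $\lambda^{1/4}\ge ch$ in $B_r$. At $x=tDg_1(0)$ with $t>0$ small, this gives $\lambda\ge c't^{1/2}$. But $W(0)=0$ implies $\lambda\le Ct$, a contradiction.
\end{proof}

\section{The critical point case}

Let $u$ be $p$-harmonic near $0$, with $u(0)=0$ and $Du(0)=0$. Assume that $Du$ is injective, and that $W$ is invertible with exactly one negative eigenvalue away from $0$. After multiplying $u$ by a positive constant, the inverse $X$ of $Du$ is defined in a neighbourhood of $\overline B_1$. Constants $c,C$ in this section depend only on $n$ and $p$, while $C_u$ may depend on $u$. Put
\[
 m=p-2,\qquad \rho=|Du|,\qquad \nu=Du/\rho,\qquad a=I+m\,\nu\otimes\nu .
\]

The Legendre transform $v(y)=y\cdot X(y)-u(X(y))$ is continuous, and $v(0)=0$. For $y\neq0$ it is smooth, with $Dv=X$ and $D^2v=W^{-1}$. The equation gives $|\lambda_1|\ge c\lambda_n$. Hence
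\begin{equation}\label{eq:V}
 |D^2v|\le C/\lambda,\qquad |(D^2v)_-|^n\le C|\det D^2v|,
\end{equation}
where $(D^2v)_-$ is the negative part. For $0<r\le1$ define
\[
 N(r)=\max_{X(\partial B_r)}\frac{\rho}{\lambda},\qquad R(r)=\max_{\overline B_r}|X| .
\]
The compact set $X(\overline B_r)$ contains $0$ and has boundary $X(\partial B_r)$. So
\begin{equation}\label{eq:RN}
 R(r)\le\diam X(\partial B_r)\le CN(r).
\end{equation}
Our aim is to show that $N(r)$ decays like a power of $r$. The symmetries of the equation give a first, crude bound.

\begin{lemma}\label{lem:crude}
In $X(\overline B_1)\setminus\{0\}$ we have $\rho^2/\lambda\le C_u$.
\end{lemma}

\begin{proof}
For $y\ne0$ let $A(y)$ be the positive definite matrix $WaW$, evaluated at $X(y)$. Then $\tr(AD^2v)=\tr(aW)=0$.

Let $G$ be a positive multiple of a rotation, and let $v_G(y)=v(Gy)$. The matrix $S=(D^2v_G(y))^{-1}$ has exactly one negative eigenvalue. Also $\tr(a(y)S)=0$, because $a$ is homogeneous of degree zero and equivariant under rotations. Apply \eqref{eq:Q1} with this $S$ and with $M=W$. Since $[W]=0$, we get
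\[
 \tr(AD^2v_G)=\tr(aWS^{-1}W)\ge0 .
\]

Let $B$ be the sum of a multiple of $I$ and a skew matrix, with operator norm at most $3$. For small $t$ the function
\[
 v(\exp(tB)y)+v(\exp(-tB)y)-2v(y)
\]
is then a subsolution of $\tr(AD^2\,\cdot\,)=0$ in $B_1\setminus\{0\}$. It is continuous on $\overline B_1$, vanishes at $0$, and is at most $C_ut^2$ on $\partial B_1$. By the maximum principle it is at most $C_ut^2$ in $B_1$. Letting $t\to0$ gives
\[
 D^2v\,By\cdot By+Dv\cdot B^2y\le C_u .
\]
At a given $y$, take a unit vector $e$ with $We=\lambda e$, and take $B=(e\cdot\nu)I+e\otimes\nu-\nu\otimes e$. Then $By=\rho e$. Since $Dv$ is bounded, the lemma follows.
\end{proof}

We next put \eqref{eq:touch} in scale invariant form. Set
\[
 \kappa=\lambda/\rho,\qquad \eta=D\log\rho=W\nu/\rho,\qquad \omega=\sqrt{\tr(aW^2)}/\rho .
\]
Note that $\kappa$, $|\eta|$, $|b|$ and $|W|/\rho$ are all at most $C\omega$. We have
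\begin{equation}\label{eq:kato}
 \LL\log\rho=\omega^2-2|\eta|_a^2,\qquad \omega^2\ge\frac{n+p-2}{n-1}\,|\eta|_a^2 .
\end{equation}
The identity follows from $\LL u_k=0$. The inequality is a refined Kato inequality. To check it, take $\nu=e_n$. Then $\sum_{j<n}W_{jj}=-(p-1)W_{nn}$, and so
\[
 \tr(aW^2)-|W\nu|_a^2=\sum_{j<n}|We_j|_a^2
 \ge\frac{(p-1)^2}{n-1}W_{nn}^2+(p-1)\sum_{j<n}W_{jn}^2
 \ge\frac{p-1}{n-1}|W\nu|_a^2 .
\]

\begin{lemma}\label{lem:scale}
If $\varphi$ touches $\lambda$ from below at $x_0\ne0$, and $\xi=D\varphi/\varphi$, then at $x_0$
\[
 \frac{\LL\varphi}{\varphi}\le2|\xi-\eta|_a^2+C\kappa(|\xi|+\omega).
\]
\end{lemma}

\begin{proof}
We use the notation of Section~3. Put $t=e\cdot\nu$ and $\mathcal E=\kappa|D\varphi|+\kappa^2|W|$. Here
\[
 \dot a=\frac m\rho\,(e\otimes\nu+\nu\otimes e-2t\,\nu\otimes\nu),\qquad
 |\ddot a|\le \frac C{\rho^2},\qquad ae=e+mt\nu .
\]
Since $We=\lambda e$ and $Te=D\varphi$, the identities \eqref{eq:diff} become
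\begin{equation}\label{eq:diffp}
 \tr(aT)=2mt\kappa\,S\nu\cdot\nu,\qquad
 \LL u_{ee}=4mt\kappa\,T\nu\cdot\nu+O(\mathcal E).
\end{equation}
We remove the third derivative $T\nu\cdot\nu$ by completing a square. Let $M'=M-\kappa\,(S\nu)\otimes e$. Its columns lie in the range of $S$, and
\[
 Q(M)=Q(M')-2\kappa\,\nu\cdot Mae+\kappa^2|e|_a^2\,S\nu\cdot\nu
 =Q(M')-2mt\kappa\,T\nu\cdot\nu+O(\mathcal E).
\]
Thus \eqref{eq:touch} and \eqref{eq:diffp} give $\LL\varphi\le2Q(M')+C\mathcal E$. Now write
\[
 M'=T'-e\otimes(D\varphi-\kappa S\nu),\qquad
 T'=T-\kappa\bigl(e\otimes S\nu+(S\nu)\otimes e\bigr).
\]
The matrix $T'$ is symmetric. By \eqref{eq:diffp} and $Se=0$, it satisfies $\tr(aT')=0$. Hence
\[
 [M']=|e|_a|D\varphi-\kappa S\nu|_a=\lambda|e|_a|\xi-\eta+\kappa\nu|_a .
\]
Since $|e|_a^2\le\tr a$, \eqref{eq:Q2} yields $Q(M')\le\lambda|\xi-\eta+\kappa\nu|_a^2$. Expanding the square and dividing by $\varphi=\lambda$ proves the lemma.
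\end{proof}

\begin{lemma}\label{lem:pog}
Let $\beta=\dfrac{p-1}{8(n+p-2)}$. For $0<s\le r\le1$,
\begin{equation}\label{eq:pog}
 N(s)\le C(s/r)^\beta N(r)+CR(r).
\end{equation}
In particular, $N(s)\le CN(r)$.
\end{lemma}

\begin{proof}
Choose $\psi\in C^2(\R)$ with $\psi(\log s)=\log s$, $-\beta\le\psi''\le0$, and
\[
 \psi'=2+\beta\ \text{ on }(-\infty,\log s-3/\beta],\qquad
 \psi'=1-\beta\ \text{ on }[\log s,\infty).
\]
Then $\Phi(\rho)=\exp\psi(\log\rho)$ satisfies $\Phi(\rho)\le C\rho$ for all $\rho$, and $\Phi(\rho)=\rho(s/\rho)^\beta$ for $\rho\ge s$. Let $R=R(r)$ and $\chi=\tau|x|^2/R^2$, where $\tau\in(0,1]$ will be fixed below. Consider
\[
 H=\frac{\Phi(\rho)\exp\chi}{\lambda}\qquad\text{on }X(\overline B_r)\setminus\{0\}.
\]
By Lemma~\ref{lem:crude}, $H\to0$ at the origin. So $H$ has a maximum point $x_0$, and $N(s)\le H(x_0)$. If $x_0\in X(\partial B_r)$, then $H(x_0)\le C(s/r)^\beta N(r)$.

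Otherwise $\varphi=\Phi(\rho)\exp(\chi)/H(x_0)$ touches $\lambda$ from below at $x_0$. With $\sigma=\psi'(\log\rho)$ we have $\xi=\sigma\eta+D\chi$, and by \eqref{eq:kato}
\[
 \frac{\LL\varphi}{\varphi}=\sigma(\omega^2-2|\eta|_a^2)+\psi''|\eta|_a^2+\LL\chi+|\xi|_a^2 .
\]
Moreover $|D\chi|\le2\tau/R$ and $\LL\chi\ge2\tau/R^2-C\omega\tau/R$. Lemma~\ref{lem:scale} now gives
\[
 \sigma(\omega^2-|\eta|_a^2)+\bigl((\sigma-1)(2-\sigma)+\psi''\bigr)|\eta|_a^2+\frac{2\tau}{R^2}
 \le C\Bigl(\kappa+\frac\tau R\Bigr)\Bigl(\omega+\frac\tau R\Bigr).
\]
By \eqref{eq:kato} and $\sigma\ge1/2$, the first term is at least $4\beta\omega^2$. Since $1-\beta\le\sigma\le2+\beta$, the second is at least $-3\beta\omega^2$. Absorbing $\omega$ by Young's inequality, we obtain
\[
 \frac{2\tau}{R^2}\le C_1\Bigl(\kappa^2+\frac{\tau^2}{R^2}\Bigr),
\]
where $C_1\ge1$ does not depend on $\tau$. Take $\tau=1/C_1$. Then $\kappa(x_0)\ge c/R$, and so $H(x_0)\le C/\kappa(x_0)\le CR$. This proves \eqref{eq:pog}. The last assertion follows from \eqref{eq:RN}.
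\end{proof}

\begin{lemma}\label{lem:shrink}
For every $\varepsilon>0$ there is $\theta=\theta(\varepsilon,n,p)\in(0,1)$ such that $R(\theta r)\le\varepsilon N(r)$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Suppose not. After rescaling the variable and the function, we obtain solutions $u_j$ as above with $N_j(1)=1$ and $R_j(4^{-j^2})>\varepsilon$. By \eqref{eq:V}, \eqref{eq:RN} and Lemma~\ref{lem:pog},
\begin{equation}\label{eq:bounds}
 |Dv_j|\le C,\qquad |D^2v_j|\le C/|y|\qquad\text{in }B_1\setminus\{0\}.
\end{equation}
Since $X_j$ is injective, $\int_{B_1}|\det D^2v_j|=|X_j(B_1)|\le C$. Split $\{4^{-j^2}<|y|<1\}$ into $j$ annuli whose radii have ratio $4^j$. On one of them, say $\{2^{-j}s_j<|y|<2^js_j\}$, this integral is at most $C/j$.

The functions $w_j(y)=v_j(s_jy)/s_j$ satisfy the bounds \eqref{eq:bounds} for $0<|y|<2^j$. A subsequence converges to a Lipschitz function $w$ with $w(0)=0$. The convergence is locally uniform in $\R^n$. Away from $0$ it holds in $C^1_{\rm loc}$ and weakly-$*$ in $W^{2,\infty}_{\rm loc}$. By \eqref{eq:RN}, $\diam Dw_j(\partial B_1)\ge R_j(s_j)>\varepsilon$. Hence $w$ is not affine.

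By \eqref{eq:V}, $(D^2w_j)_-\to0$ in $L^n_{\rm loc}(\R^n\setminus\{0\})$. So $w$ is convex along segments that miss $0$, and by continuity it is convex on $\R^n$. The equation for $u_j$ reads $\tr(a(y)\cof D^2w_j)=0$. Minors of a gradient are continuous under weak-$*$ convergence in $W^{1,\infty}$ \cite[Chapter 8]{Dac}, so this equation also holds almost everywhere for $w$. Since $\cof D^2w\ge0$, we conclude that $\cof D^2w=0$ almost everywhere.

As $t\to\infty$, the functions $w(ty)/t$ increase to the support function $h$ of a compact convex set $K$. They satisfy the same bounds. Hence $h\in C^{1,1}_{\rm loc}(\R^n\setminus\{0\})$, and $\cof D^2h=0$ almost everywhere. Because $h$ is differentiable, the supporting hyperplane with normal $y$ meets $K$ only at $Dh(y)$. So either $K$ is a point, or $K$ has interior and $\partial K=Dh(S^{n-1})$.

By homogeneity, $D^2h$ has rank at most $n-2$ almost everywhere on $S^{n-1}$. The area formula gives $\mathcal H^{n-1}(Dh(S^{n-1}))=0$, which excludes the second alternative. Thus $h$ is linear. The convex function $w\le h$ is then affine, a contradiction.
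\end{proof}

\begin{proposition}\label{prop:critical}
There is $\alpha=\alpha(n,p)\in(0,1)$ such that
\[
 |D^2v(y)|\le CN(1)\,|y|^{\alpha-1}\qquad\text{for }0<|y|\le1,
\]
and $X\in C^\alpha(\overline B_1)$.
\end{proposition}

\begin{proof}
For $\theta'\in(0,1)$, Lemmas~\ref{lem:pog} and~\ref{lem:shrink} give
\[
 N(\theta'\theta r)\le C\theta'^\beta N(\theta r)+CR(\theta r)\le C(\theta'^\beta+\varepsilon)N(r).
\]
Fix $\varepsilon$ and $\theta'$ so that the right side is at most $N(r)/2$. Iterating, and using $N(s)\le CN(r)$ for intermediate radii, we get $N(r)\le Cr^\alpha N(1)$. The estimate follows from \eqref{eq:V}.

Let $|y'|\le|y|\le 1$. If $|y-y'|\le|y|/2$, integrate the estimate along the segment from $y$ to $y'$. Otherwise use $R(|y|)\le C_u|y|^\alpha$. In both cases $|X(y)-X(y')|\le C_u|y-y'|^\alpha$.
\end{proof}

\section{Two counterexamples}

\begin{proposition}\label{prop:index}
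Let $a$ be real analytic and positive definite near $q_0$, and let $2\le i\le n-2$. Then \eqref{eq:a} has a solution near $0$ such that $Du(0)=q_0$, $Du$ is a homeomorphism, $u$ has index $i$, and $\det D^2u(0)=0$.
\end{proposition}

\begin{proof}
After a linear change of variables, $a(q_0)=I$. For $j<n$, let $b_j=-1$ if $j\le i$, and $b_j=i/(n-1-i)$ otherwise. Let $c_1=c_2=2/n-1$, and $c_j=2/n$ otherwise. The polynomial
\[
 H=\frac12\sum_{j<n}b_jx_j^2+x_1x_2x_n+\frac1{12}\sum_{j<n}c_j\,(6x_j^2x_n^2-x_j^4-x_n^4)
\]
is harmonic, and $H_{nn}=\frac2n|x|^2-x_1^2-x_2^2$. For each $t$, the Cauchy--Kovalevskaya theorem gives a solution $U$ near $0$ of
\[
 a^{jk}(q_0+tDU)U_{jk}=0,\qquad U=H,\quad U_1=H_1\quad\text{on }\{x_1=0\}.
\]
Its Taylor coefficients at $0$ are continuous in $t$, and $U=H$ for $t=0$. For every $t$, the derivatives of $U$ at $0$ with at most one differentiation in $x_1$ equal those of $H$. The equation at $0$ then shows that $D^2U(0)=\diag(b_1,\dots,b_{n-1},0)$.

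Write $x=(x',x_n)$ and consider the Schur complement
\[
 w=U_{nn}-(D^2_{x'}U)^{-1}D_{x'}U_n\cdot D_{x'}U_n .
\]
For every $t$ we have $w(0)=0$ and $Dw(0)=DU_{nn}(0)=0$. For $t=0$ we have $w=\frac2n|x|^2+O(|x|^3)$. So for a small fixed $t>0$, $w$ is positive in a punctured neighbourhood of $0$. There $D^2U$ is invertible and has exactly $i$ negative eigenvalues.

As in \cite{LLM}, use the coordinates $(y',s)=(D_{x'}U,x_n)$. In them $DU=(y',g(y',s))$ with $g_s=w$, so $g$ is strictly increasing in $s$. Hence $DU$ is injective near $0$, and $u=q_0\cdot x+tU$ is the required solution.
\end{proof}

For the second example write $x=|x|(\zeta\sin\theta,\cos\theta)$ with $\zeta\in S^{n-2}$, and let $m=p-2$. Kauranen and Siltakoski \cite[Theorem 1.1, Lemmas 2.1 and 2.3, Section 3]{KS} construct $k>1$ and an entire $p$-harmonic function $u=|x|^kf(\theta)$, even in $x_n$, whose only critical point is $0$. On $[0,\pi/2]$ they write
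\[
 kf=A\cos\psi,\qquad f'=-A\sin\psi,
\]
with $C^1$ functions $A>0$ and $\psi$. In terms of $\phi=\psi-\theta$, their phase equation and boundary conditions read
\begin{equation}\label{eq:ode}
\begin{gathered}
 (1+m\sin^2\psi)\,\phi'=(p-1)(k-1)-(n-2)\frac{\cos(\theta+\phi)\sin\phi}{\sin\theta},\\
 \phi(0)=0,\qquad \phi'(0)=\frac{(p-1)(k-1)}{n-1},\qquad \phi(\pi/2)=\pi/2 .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:hom}
The gradient of this function is a homeomorphism of $\R^n$, and the index is $n-1$. If $p\neq2$, then $(k-2)(p-2)<0$.
\end{proposition}

\begin{proof}
In the upper half-space,
\begin{equation}\label{eq:grad}
 Du=|x|^{k-1}A(\theta)\,(-\zeta\sin\phi,\cos\phi).
\end{equation}
By \eqref{eq:ode}, $\phi'>0$ wherever $\phi=\pi/2$. So this value is taken only once, and $\phi<\pi/2$ on $[0,\pi/2)$. Suppose that $\phi'$ has a first zero. There $0<\phi<\pi/2$ and $\phi''\le0$. But differentiating \eqref{eq:ode} at that point gives
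\[
 (1+m\sin^2\psi)\,\phi''=(n-2)\frac{\sin\phi\cos\phi}{\sin^2\theta}>0 .
\]
Hence $\phi'>0$ throughout. By \eqref{eq:grad} and reflection, $\nu=Du/|Du|$ restricts to a homeomorphism of $S^{n-1}$. By homogeneity, $Du$ is a homeomorphism of $\R^n$. The index is $n-1$, because
\[
 D^2u(e_n)=A(0)\diag(-\phi'(0),\dots,-\phi'(0),k-1).
\]

To compare $k$ with $2$, we use the Wronskian of $u_n$ and $x_n$. Linearizing \eqref{eq:p} gives $\LL w=\rho^{-m}\diver(\rho^maDw)$, and the drift of $\LL$ is $b=2m(\nu\cdot D)\nu$. For $0<\theta<\pi/2$ we have $0<\psi<\pi$, $u_n>0$, and
\[
 \LL x_n=2m\,\nu\cdot D(\cos\phi)=\frac{2m}{|x|}\,\phi'\sin\psi\sin\phi .
\]
The field $J=\rho^ma\,(u_ne_n-x_nDu_n)$ is homogeneous of degree $(p-1)(k-1)>0$. Its divergence is $\rho^mu_n\LL x_n$. This is even in $x_n$, so it has the sign of $m$ almost everywhere.

Let $\ell=|x|\exp j(\theta)$ be even in $x_n$, where
\[
 j'=\frac{m\sin\psi\cos\psi}{1+m\sin^2\psi}\qquad\text{on }[0,\pi/2].
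\]
Since $j'$ vanishes at both endpoints, $\ell\in C^1(\R^n\setminus\{0\})$. This choice of $j$ makes the angular component of $aD\ell$ vanish. So $aD\ell=gx$, where $g=|D\ell|_a^2/\ell>0$. By Euler's identity,
\[
 J\cdot D\ell=(2-k)\,g\rho^mx_nu_n ,
\]
and $x_nu_n>0$ for $x_n\ne0$. The divergence theorem on $\{\ell<1\}$ shows that $2-k$ has the sign of $m$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
Suppose that $\det D^2u\not\equiv0$. By Proposition~\ref{prop:positive}, $\lambda>0$ outside $Z$, and by Proposition~\ref{prop:zero}, $Z$ is empty. So the determinant has no zeros.

Now let $Du$ be a local homeomorphism, with index $1$ or $n-1$. Replacing $u$ by $-u$ and $a(q)$ by $a(-q)$ if necessary, we may take the index to be $1$. By Lemma~\ref{lem:index} and continuity, $D^2u$ has at most one negative eigenvalue everywhere, and $\det D^2u\not\equiv0$. The first part applies.
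\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=3$ the index is $1$ or $2=n-1$. So in every dimension we may assume, after a change of sign, that it is $1$. Theorem~\ref{thm:GW}, applied in $\Omega^*$, gives $\det D^2u\ne0$ there. This proves \eqref{eq:main} on compact subsets of $\Omega^*$, and the local inverses at points of $\Omega^*$ are smooth.

A compact set $K\subset\Omega$ contains only finitely many critical points. Near each of them, Proposition~\ref{prop:critical} gives $|(D^2u)^{-1}|\le C_u|Du|^{\alpha-1}$ and the $C^\alpha$ regularity of the inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (a) is Proposition~\ref{prop:index} with $q_0\ne0$, and part (b) is Proposition~\ref{prop:hom}.

For (c), suppose that $u$ is $C^2$ near a critical point $0$ and that $W_0=D^2u(0)$ is invertible. Let $\nu$ be a unit vector. Along $x=tW_0^{-1}\nu$ we have $Du/|Du|\to\nu$ as $t\downarrow0$. The equation therefore gives
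\[
 \tr W_0+(p-2)\,W_0\nu\cdot\nu=0 .
\]
Since $\nu$ is arbitrary and $p\ne2$, it follows that $W_0=cI$ with $(n+p-2)c=0$. This contradicts the invertibility of $W_0$.
\end{proof}

\end{document}
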